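# A short proof that star graphs realize every mass exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nietschmann proved that eigenfunctions of quantum star graphs with rationally independent edge lengths realize every admissible multifractal scaling law. We give a one-page proof. A single formula for the edge masses replaces the piecewise affine approximation, the block construction and the diagonal argument of the original proof. The eigenvalues then come from Kronecker's theorem and the intermediate value theorem. The proof works for every coupling constant and gives an explicit error bound for every number of edges.

## 1. The theorem

### Setting

A star graph consists of $n$ intervals $[0,L_i]$ whose right endpoints are glued to one vertex $v$. Its Laplacian is $-d^2/dx^2$ with the conditions
$$
\varphi_i(0)=0,\qquad \varphi_i(L_i)=\varphi(v),\qquad \sum_i\varphi_i'(L_i)=\alpha\,\varphi(v),
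$$
where $\alpha\in\mathbb R$. An eigenfunction with eigenvalue $k^2$, $k>0$, has the form $\varphi_i(x)=A_i\sin kx$. Its *mass measure* is the probability vector $\mu^k(i)=|A_i|^2/\sum_j|A_j|^2$.

Suppose that no $\sin kL_i$ vanishes. Continuity at $v$ forces $A_i=\varphi(v)/\sin kL_i$. Hence $k^2$ is an eigenvalue exactly when
$$
F(k):=\sum_{i=1}^n\cot kL_i-\frac{\alpha}{k}=0 .
$$
In that case the eigenvalue is simple, and
$$
\mu^k(i)=\frac{\sin^{-2}kL_i}{\sum_j\sin^{-2}kL_j}. \tag{1}
$$

The *mass exponent* of a sequence of probability vectors $\mu_n\in\mathbb R^n$ is the function
$$
q\longmapsto\limsup_{n\to\infty}\frac{\log\sum_i\mu_n(i)^q}{\log n},\qquad q\ge1 .
$$
Call $\tau:[1,\infty)\to\mathbb R$ *admissible* if

- **(a)** $1-q\le\tau(q)\le0$ for all $q$, so that in particular $\tau(1)=0$;
- **(b)** $\tau$ is convex;
- **(c)** $\tau(q)\ge q\,\tau'(q)$ for all $q$, where $\tau'$ is the right derivative.

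### Previous results

Keating and Ueberschär [KU] obtained the exponents $\max\{1-q,-\gamma q\}$, $0<\gamma<1$, on quasi-equilateral stars. Barral [B] solved the analogous inverse problem for Borel measures on $\mathbb R^d$. Nietschmann [N, Theorem 1.3] showed that the mass exponents of sequences of probability vectors are exactly the admissible functions. His main theorem is the following.

> **Theorem** ([N, Theorem 1.4]). Let $\alpha=0$. For each $n$, take a star with $n$ rationally independent edge lengths. Then every admissible function is the mass exponent of a sequence of mass measures of these stars.

To my knowledge, the proof in [N] is the only previous one. It first realizes piecewise affine exponents by blockwise uniform measures, adjusted so that $\sum_i\pm\sqrt{\mu(i)}=0$. It passes to general exponents by convex approximation and a diagonal argument along a subsequence of edge numbers. It then approximates these measures by values of the Gauss map of the determinant manifold, and concludes using ergodicity, a cited transversality lemma and a stability lemma.

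### What is new

We prove the following stronger statement directly. Write $H_n=\sum_{j=1}^n 1/j\le1+\log n$.

**Theorem 1.** *Let $\tau$ be admissible, $n\ge2$ and $\alpha\in\mathbb R$. Let $L_1,\dots,L_n>0$ be rationally independent. Then there are arbitrarily large simple eigenvalues $k^2$ such that*
$$
\left|\frac{\log\sum_i\mu^k(i)^q}{\log n}-\tau(q)\right|\le q\,\frac{\log(8H_n)}{\log n}\qquad\text{for all }q\ge1. \tag{2}
$$

The right side tends to $0$ as $n\to\infty$, so choosing one such eigenvalue for each $n$ gives Nietschmann's theorem. Moreover, the limit superior is a limit through all $n$, the rate is independent of $\tau$ and of the graphs, and the coupling constant may depend arbitrarily on $n$.

The simplification comes from formula (3) below. If a nonincreasing nonnegative vector satisfies $\sum_jw_j^p\le n^{\tau(p)}$ for all $p$, then $j\,w_j^p\le n^{\tau(p)}$ for all $j$ and $p$. We take the largest vector that satisfies these last inequalities.

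Optimizing Chebyshev's inequality over the exponent is a classical way to bound tails; see, for example, [FOS]. Here it serves as a construction. Viewing the spectrum through a linear flow on a torus is due to Barra and Gaspard [BG], and was applied to semiclassical measures by Colin de Verdière [CdV]. Tangent lines of $\tau$ and cancellation between edges of equal mass also appear in [N].

Beyond calculus, we use only the following classical fact, on which [N] also relies.

**Kronecker's theorem** [HW, Chapter XXIII]. *If $L_1,\dots,L_n$ are rationally independent and $x\in\mathbb R^n$, then there are real numbers $t_r\to+\infty$ with $t_rL_i\to x_i \pmod\pi$ for every $i$.*

## 2. Proof of Theorem 1

**Step 1: the masses.** Define
$$
\boxed{\,w_j=\inf_{p\ge1}\left(\frac{n^{\tau(p)}}{j}\right)^{1/p}\,}\qquad(1\le j\le n). \tag{3}
$$
Clearly $w_1\ge\dots\ge w_n$. Also $w_n=1/n$, because $\tau(p)-1\ge-p$ with equality at $p=1$. We claim that for every $q\ge1$,
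$$
\tfrac12\,n^{\tau(q)}\le\sum_{j=1}^n w_j^q\le H_n\,n^{\tau(q)}. \tag{4}
$$

Taking $p=q$ in (3) gives $w_j^q\le n^{\tau(q)}/j$, which proves the upper bound.

For the lower bound, put $a=-\tau'(q)$ and $c=\tau(q)+aq$. By convexity,
$$
\tau(p)\ge c-ap\qquad\text{for all }p\ge1. \tag{5}
$$
We have $0\le c\le a\le1$. The first inequality is (c), and the second is (5) at $p=1$. The third holds because $\tau'(q)\ge\tau'(1)\ge-1$ by (b) and (a).

Thus $1\le n^c\le n$. For $j\le n^c$, inequality (5) gives $n^{\tau(p)}/j\ge n^{-ap}$ for every $p$, so $w_j\ge n^{-a}$. Therefore
$$
\sum_jw_j^q\ge\lfloor n^c\rfloor\,n^{-aq}\ge\tfrac12\,n^{c-aq}=\tfrac12\,n^{\tau(q)} .
$$

**Step 2: the phases.** Since $nw_j\ge1$, there is $\theta_j\in(0,\pi/2]$ with $\sin^{-2}\theta_j=nw_j$. Let $h=\lfloor n/2\rfloor$, and let $x\in\mathbb R^n$ be the list
$$
\theta_1,\,-\theta_1,\ \dots,\ \theta_h,\,-\theta_h,
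$$
followed by $\theta_n=\pi/2$ if $n$ is odd. Then $\sum_i\cot x_i=0$.

The numbers $u_i=\frac1n\sin^{-2}x_i$ are $w_1,w_1,\dots,w_h,w_h$, followed by $w_n$ if $n$ is odd. Thus $u_i\ge w_i$, and each index $j$ is used at most twice. By (4),
$$
\tfrac12\,n^{\tau(q)}\le\sum_iu_i^q\le2H_n\,n^{\tau(q)}\qquad(q\ge1). \tag{6}
$$
The sum $U=\sum_iu_i$ lies in $[1,2H_n]$, by $u_i\ge1/n$ and by (6) at $q=1$.

**Step 3: the eigenvalues.** For every sufficiently small $\delta>0$, the function
$$
f(s)=\sum_i\cot(x_i+sL_i)
$$
has no singular term on $[-\delta,\delta]$ and is strictly decreasing there. Since $f(0)=0$, we have $f(-\delta)>0>f(\delta)$.

Take $t_r$ from Kronecker's theorem. Then $F(t_r+s)\to f(s)$ uniformly for $|s|\le\delta$. So for large $r$, the function $F$ has no singular term on $[t_r-\delta,t_r+\delta]$ and changes sign there. It therefore has a zero in that interval.

Since $\delta$ can be arbitrarily small, there are arbitrarily large simple eigenvalues $k^2$ for which $(kL_i)_i$ is as close as we wish to $x$ modulo $\pi$. By (1), we can choose them so that each $\mu^k(i)$ is within a factor $2$ of $u_i/U$. Then
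$$
\frac{u_i}{4H_n}\le\mu^k(i)\le2u_i ,
$$
and (6) gives, for all $q\ge1$,
$$
(8H_n)^{-q}\,n^{\tau(q)}\le\sum_i\mu^k(i)^q\le(8H_n)^{q}\,n^{\tau(q)} .
$$
Taking logarithms proves (2). ∎

## 3. Complements

The proof of the main theorem is complete. This section gives an example and recovers the other two theorems stated in [N, Section 1].

### An example

For $\tau(q)=\max\{1-q,-\gamma q\}$, the infimum in (3) is attained at the corner $p=1/(1-\gamma)$. This gives $w_j=n^{-\gamma}j^{\gamma-1}$. Formula (3) thus recovers the power law behind the examples of [KU] and extends it to every admissible $\tau$.

### The characterization of mass exponents

**Corollary 2** ([N, Theorem 1.3]). *A function is the mass exponent of a sequence of probability vectors if and only if it is admissible.*

*Proof.* If $\tau$ is admissible, then by (4) the vectors $w/\sum_jw_j$ have mass exponent $\tau$.

Conversely, let $\tau$ be the mass exponent of $(\mu_n)$. Property (a) follows from $n^{1-q}\le\sum_i\mu_n(i)^q\le1$. By Hölder's inequality, $\log\sum_i\mu_n(i)^q$ is convex in $q$, and convexity passes to the limit superior. This gives (b). Finally, $\|\mu_n\|_q$ is nonincreasing in $q$, hence so is $\tau(q)/q$. Taking the right derivative gives (c). ∎

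### Quasi-equilateral stars

Steps 1 and 2 give explicit graphs with explicit eigenvalues. Take $\alpha=0$, an integer $m\ge1$, and
$$
L_i=1+\frac{x_i}{m\pi}.
$$
Then $|L_i-1|\le 1/(2m)$ and $F(m\pi)=0$. So $(m\pi)^2$ is an eigenvalue with mass measure exactly $u/U$, and it satisfies (2).

The quasi-equilateral theorem of [N] concerns different graphs, with eigenvalues inside narrow clusters. We include it for completeness. The argument condenses the estimate of [KU] and [N], and no new idea is claimed for it. Below, $\asymp$ means comparability for large $n$, with constants independent of $n$ and $i$.

**Proposition 3** ([N, Theorem 1.5]). *For each $n$, let $\nu$ be a positive nonincreasing probability vector in $\mathbb R^n$, and let $1\le i_0<n$, $\varepsilon>0$ and $m\in\{1,2,\dots\}$. Put $d_i=\nu(i)^{-1/2}$ and $L_i=1+\varepsilon\ell_i$, where*
$$
\ell_i=-d_i\ \ (i<i_0),\qquad \ell_{i_0}=0,\qquad \ell_{i_0+1}=d_1,\qquad \ell_i=d_1+d_i\ \ (i>i_0+1).
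$$
*Assume $m\varepsilon\|\ell\|_\infty\to0$. Let $k^2$ be an eigenvalue, for some coupling constant, with $k\in J=(m\pi/L_{i_0+1},\,m\pi/L_{i_0})$. Assume that $k$ is at distance at least $\delta|J|$ from both endpoints of $J$, with $\delta>0$ independent of $n$. Then $\mu^k(i)\asymp\nu(i)$ for $i\ne i_0,i_0+1$, and the sequences $\mu^k$ and $\nu$ have the same mass exponent.*

*Proof.* Write $k=m\pi/(1+\varepsilon s)$ with $0<s<d_1$. The phases
$$
z_i:=kL_i-m\pi=k\varepsilon(\ell_i-s)
$$
tend to $0$ uniformly in $i$. Hence $(k\varepsilon)^2\sin^{-2}kL_i\asymp(\ell_i-s)^{-2}$.

We also have $z_i=L_i(k-m\pi/L_i)$, and $L_i\to1$ uniformly. The distance assumption therefore gives $|z_{i_0}|\asymp|z_{i_0+1}|$, so that $s\asymp d_1-s\asymp d_1$. For every other index,
$$
d_i\le|\ell_i-s|\le d_i+d_1\le2d_i .
$$
Thus $(\ell_i-s)^{-2}\asymp\tilde\nu(i)$ for all $i$, where $\tilde\nu$ is $\nu$ with its entries at $i_0$ and $i_0+1$ raised to $\nu(1)$. For all $q\ge1$,
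$$
\sum_i\nu(i)^q\le\sum_i\tilde\nu(i)^q\le3\sum_i\nu(i)^q .
$$
The case $q=1$ and (1) give $\mu^k(i)\asymp\tilde\nu(i)$, and both assertions follow. ∎
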